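\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\eps{\varepsilon}

\begin{document}

\title[Homeomorphic abstraction and trace equivalence]{A short proof that homeomorphic abstraction implies trace equivalent abstraction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kahl proved that, for weakly regular higher dimensional automata, homeomorphic abstraction implies trace equivalent abstraction. We give a short, self-contained proof that works for all higher dimensional automata. It is based on a retraction of fundamental categories obtained by rounding coordinates down.
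\end{abstract}

\maketitle

\section*{Introduction}

A higher dimensional automaton (HDA) describes a concurrent system by a labelled precubical set, in which edges stand for actions and cubes for their independence \cite{vanGlabbeek}. To compare descriptions of different granularity, Kahl \cite{weakmor} introduced weak morphisms and several preorders based on them. Homeomorphic abstraction, $\A \stackrel{\approx}{\to} \B$, asks for a weak morphism that is a homeomorphism and matches the initial and the final states. Trace equivalent abstraction, $\A \stackrel{\sim_t}{\to} \B$, asks for one that matches the initial, final, minimal and maximal states and the dihomotopy classes of paths between them. The main theorem of that paper \cite[thm.~4.9.1]{weakmor} states that the first relation implies the second if $\A$ is weakly regular. This hypothesis restricts the way in which faces of a single cube may be identified with each other.

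In this paper, we prove the implication for all HDAs (theorem \ref{main}) by the following argument. Let $f\colon |P| \to |Q|$ be a weak morphism and a homeomorphism. View a vertex of $Q$ as a point of a cube of $P$, and round its coordinates down to $0$ or $1$. Rounding is monotone and commutes with the inclusions of faces. It therefore defines a functor $r$ from the fundamental category of $Q$ to that of $P$, and $r$ is a left inverse of the functor $f_*$ induced by $f$. Each vertex $w$ can be reached from its rounded version by a path inside the cube. The classes $\eps_w$ of these paths satisfy
$$\eps_w \cdot q = f_*r(q)\cdot \eps_{w'}$$
for every class $q$ of paths from $w$ to $w'$ (see figure \ref{fig}). If $w$ and $w'$ come from vertices of $P$, this reads $q = f_*r(q)$, so $f_*$ is fully faithful. The same identity handles the minimal vertices and, by symmetry, the maximal ones.

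\begin{figure}[t]
\begin{tikzpicture}[scale=1.2]
\fill[black!10] (0,0) rectangle (3,2);
\draw[black!40] (0,0) grid (3,2);
\draw[very thick,->,shorten >=3pt] (0,0)--(0,1)--(2,1);
\draw[very thick,->,shorten >=3pt] (2,1)--(3,1);
\draw[very thick,->,shorten >=3pt] (0,0)--(3,0);
\draw[very thick,->,shorten >=3pt] (3,0)--(3,1);
\draw[fill=white] (0,0) circle (2pt);
\draw[fill=white] (2,1) circle (2pt);
\draw[fill=white] (3,1) circle (2pt);
\draw[fill=white] (3,0) circle (2pt);
\node[above] at (0.5,1) {$\eps_w$};
\node[above] at (2.5,1) {$q$};
\node[above left] at (2,1.05) {$w$};
\node[right] at (3.05,1.05) {$w'$};
\node[right] at (3,0.5) {$\eps_{w'}$};
\node[below] at (1.5,0) {$f_*r(q)$};
\end{tikzpicture}
\caption{An edge of $Q$ inside a square of $P$, and the result of rounding it down}\label{fig}
\end{figure}

The closest earlier argument is Kahl's. Adapting the carrier sequences of Fajstrup \cite{Fajstrup}, he also pushes paths towards the initial vertices of the cubes they cross, and that idea is theirs. He does this through cube paths, which record the face through which a path leaves a cube but not the direction in which it leaves. Weak regularity is used to recover this direction, whereas coordinates simply retain it. Our proof needs no cube paths and no analysis of the action of dihomeomorphisms on faces \cite[2.1]{weakmor}. The inductive straightening of paths in \cite[4.7]{weakmor} is replaced by the identity above, which can be checked one edge at a time. The elementary facts that we share with \cite{weakmor} are proved again in sections \ref{precub} and \ref{weak}. The new argument is section \ref{homeoabs}.

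Paths like the $\eps_w$ are used in \cite{hgraph} to study reachability, and the functor $r$ is analogous to Krishnan's natural maps from the subdivision of a cubical set to the cubical set itself \cite{Krishnan}. We have not found the theorem stated without weak regularity. One should also be able to remove this hypothesis with Ziemia\'nski's combinatorial model for the spaces of directed paths in an arbitrary precubical set \cite{Ziemianski}. That is a much deeper result, and we do not use it.

\section{Precubical sets and paths}\label{precub}

We fix notation, mostly that of \cite{weakmor}, and prove two lemmas about grids. We often omit composition signs and the parentheses around arguments.

\subsection{Precubical sets and grids}

A \emph{precubical set} $P$ consists of sets $P_n$ $(n \geq 0)$ of \emph{$n$-cubes} and of maps $d^k_i\colon P_n \to P_{n-1}$ $(k \in \{0,1\},\ 1\leq i \leq n)$ with $d^k_id^l_j = d^l_{j-1}d^k_i$ for $i<j$. The $0$-cubes are the \emph{vertices} and the $1$-cubes the \emph{edges}. \emph{Morphisms} preserve degrees and commute with the $d^k_i$.

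A \emph{grid} is a precubical set $K = \llbracket 0,k_1\rrbracket \otimes \cdots \otimes \llbracket 0,k_n\rrbracket$ with $n \geq 0$ and integers $k_i \geq 1$. Its cubes are the $n$-tuples whose $i$th entry is an integer in $[0,k_i]$ or the interval between two consecutive such integers. The degree of a tuple is its number of intervals, and $d^0_j$ and $d^1_j$ replace the $j$th interval by its lower and upper end point respectively. For $n=0$, the grid is a single vertex, also written $\llbracket 0,0\rrbracket$. For $x \in P_n$, we denote by $x_\sharp\colon \llbracket 0,1\rrbracket^{\otimes n} \to P$ the unique morphism that sends the top cube to $x$.

\subsection{Geometric realisation}

The space $|P|$ is obtained from $\coprod_n P_n \times [0,1]^n$ by identifying $(d^k_ix,u)$ with $(x,\delta^k_iu)$, where $\delta^k_i$ inserts $k$ as the $i$th coordinate. A morphism $\beta$ induces the map $|\beta|\colon [x,u] \mapsto [\beta x,u]$. We regard the realisation of a grid as the box $[0,k_1]\times \cdots \times [0,k_n] \subseteq \R^n$, ordered coordinatewise, and its vertices as the integer points of this box. Then $|x_\sharp|(u) = [x,u]$.

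The open cells partition $|P|$: each point is $[x,u]$ for exactly one cube $x$ and one \emph{interior} $u$, by which we mean $u \in {]0,1[}^{\deg x}$. Hence, for any morphism $\beta$ and any interior $u$,
\begin{equation}\label{cell}
|\beta|(p) = [y,u] \quad \Longrightarrow \quad p = [z,u] \text{ for a unique } z, \text{ and } \beta z = y.
\end{equation}

\begin{lem}[cf.\ {\cite[2.3.1]{weakmor}}]\label{lift}
Let $K$ and $L$ be grids, $\alpha\colon K \to Q$ and $\beta\colon L \to Q$ morphisms, and $g\colon |K| \to |L|$ a continuous map with $|\beta|g = |\alpha|$. Then $g = |h|$ for a morphism $h\colon K \to L$ with $\beta h = \alpha$.
\end{lem}

\begin{proof}
Let $z \in K_n$. By \eqref{cell}, the connected space ${]0,1[}^n$ is the disjoint union of the finitely many relatively closed sets $\{u : g[z,u] = [z',u]\}$ with $\beta z' = \alpha z$. So one of them is the whole space. Let $hz$ be the corresponding $z'$. By continuity, $g[z,u] = [hz,u]$ for all $u \in [0,1]^n$. In particular, $[hd^k_iz,u] = g[z,\delta^k_iu] = [d^k_ihz,u]$, and taking $u$ interior shows that $h$ is a morphism.
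\end{proof}

\subsection{The fundamental category}

A \emph{path} in $P$ is a morphism $\llbracket 0,k\rrbracket \to P$, where $k\geq 0$ is its \emph{length}. We write $\omega\cdot\nu$ for $\omega$ followed by $\nu$. A $2$-cube $z$ has two \emph{boundary paths}, $(d^0_1z)_\sharp\cdot(d^1_2z)_\sharp$ and $(d^0_2z)_\sharp\cdot(d^1_1z)_\sharp$. \emph{Dihomotopy} is the least equivalence relation on paths that is compatible with concatenation and relates the two boundary paths of each $2$-cube. The vertices and the dihomotopy classes $[\omega]$ form the \emph{fundamental category} $\vec\pi_1(P)$, whose composition we also write from left to right with a dot. Dihomotopy preserves length, and the identities are the classes of length $0$.

\begin{lem}[cf.\ {\cite[3.5]{weakmor}}]\label{grid}
If $a \leq b$ are vertices of a grid, then there is exactly one dihomotopy class of paths from $a$ to $b$.
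\end{lem}

\begin{proof}
Such a path amounts to a sequence of unit steps, $b_i - a_i$ of which are in direction $i$. Two consecutive steps in different directions form a boundary path of a $2$-cube and may thus be exchanged. So the steps can be sorted by direction.
\end{proof}

Given a morphism $\chi\colon K \to P$ on a grid, we denote the image of this class in $\vec\pi_1(P)$ by $\chi\langle a,b\rangle$. For $a \leq b \leq c$ and for morphisms of grids $h$, the lemma gives
\begin{equation}\label{rules}
\chi\langle a,b\rangle\cdot\chi\langle b,c\rangle = \chi\langle a,c\rangle, \qquad (\chi h)\langle a,b\rangle = \chi\langle ha,hb\rangle.
\end{equation}

\section{Weak morphisms}\label{weak}

The definitions in this section are Kahl's \cite{weakmor}. We include a proof that a weak morphism induces a functor of fundamental categories \cite[2.5, 3.6.1]{weakmor}, since it also yields the formula for this functor that we need.

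\subsection{Weak morphisms of precubical sets}\label{defweak}

A \emph{dihomeomorphism} of boxes is a homeomorphism that is also an order isomorphism. A continuous map $f\colon |P| \to |Q|$ is a \emph{weak morphism} if
\begin{enumerate}[(a)]
\item it restricts to a map of vertices $f_0\colon P_0 \to Q_0$;
\item for each morphism $\chi\colon K \to P$ on a grid, one can find a grid $K'$ with the same number of factors, a morphism $\chi'\colon K' \to Q$ and a dihomeomorphism $\phi\colon |K| \to |K'|$ with $f|\chi| = |\chi'|\phi$.
\end{enumerate}
In \cite{weakmor}, the one-vertex grid is left out of (b). This makes no difference, because for that grid (b) is just (a).

\subsection{The induced functor}

Let $f\colon |P| \to |Q|$ be a weak morphism and $\omega$ a path in $P$. By (b), $f|\omega| = |\nu|\psi$ for a path $\nu$ in $Q$ and a dihomeomorphism $\psi$. If $(\nu',\psi')$ is another such pair, then \ref{lift} gives $\psi'\psi^{-1} = |h|$ with $\nu'h = \nu$. As a morphism of intervals that preserves both end points, $h$ is an identity. So $\nu$ is unique, and we denote it by $f^{\mathbb I}(\omega)$. Its end points are the images of those of $\omega$. Placing the maps $\psi$ end to end shows that $f^{\mathbb I}$ preserves concatenation.

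\begin{prop}\label{functor}
The assignments $v \mapsto f_0v$ and $[\omega] \mapsto [f^{\mathbb I}(\omega)]$ define a functor $f_*\colon \vec\pi_1(P) \to \vec\pi_1(Q)$. In the situation of \textup{(b)}, $\phi$ sends vertices to vertices, and for all vertices $a \leq b$ of $K$,
\begin{equation}\label{fstar}
f_*(\chi\langle a,b\rangle) = \chi'\langle \phi a,\phi b\rangle.
\end{equation}
\end{prop}

\begin{proof}
Let $\sigma$ be a path in $K$ from $a$ to $b$, and write $f|\chi\sigma| = |\nu|\psi$ with $\nu = f^{\mathbb I}(\chi\sigma)$. The map $g = \phi|\sigma|\psi^{-1}$ satisfies $|\chi'|g = |\nu|$. By \ref{lift}, it is the realisation of a path $\tau$ in $K'$ with $\chi'\tau = \nu$. Hence its end points $\phi a$ and $\phi b$ are vertices, and $[f^{\mathbb I}(\chi\sigma)] = \chi'\langle\phi a,\phi b\rangle$. This class does not depend on $\sigma$. Taking $\chi = z_\sharp$ for $z \in P_2$, we see that $f^{\mathbb I}$ preserves dihomotopy.
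\end{proof}

\subsection{Two preorders for HDAs}

An \emph{HDA} over a monoid $M$, or \emph{$M$-HDA}, $\A = (P,I,F,\lambda)$ consists of a precubical set $P$, sets $I,F \subseteq P_0$ of initial and final states, and a labelling $\lambda\colon P_1 \to M$ that agrees on opposite edges of each $2$-cube. The label of a path is the product of the labels of its edges. Let $m(P)$ be the set of \emph{minimal} vertices, at which no edge ends, and $M(P)$ the set of \emph{maximal} vertices, at which no edge begins. The full subcategory of $\vec\pi_1(P)$ on $I\cup F\cup m(P)\cup M(P)$ is the \emph{trace category} $TC(\A)$.

Let $\B = (Q,I',F',\lambda')$ be a second $M$-HDA. Consider the weak morphisms $f\colon |P| \to |Q|$ such that $f_0(I) = I'$, $f_0(F) = F'$ and $f^{\mathbb I}$ preserves labels. One writes
\begin{itemize}
\item $\A \stackrel{\approx}{\to} \B$ (\emph{homeomorphic abstraction}) if some such $f$ is a homeomorphism;
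\item $\A \stackrel{\sim_t}{\to} \B$ (\emph{trace equivalent abstraction}) if some such $f$ is a \emph{trace equivalence}, that is, $f_0(m(P)) = m(Q)$, $f_0(M(P)) = M(Q)$ and $f_*$ restricts to an isomorphism $TC(\A) \to TC(\B)$.
\end{itemize}

\section{Homeomorphic abstraction}\label{homeoabs}

Throughout this section, $P$ and $Q$ are arbitrary precubical sets, and $f\colon |P| \to |Q|$ is both a weak morphism and a homeomorphism. We construct the functor $r$ and the classes $\eps_w$ and then deduce the theorem.

\subsection{Rounding}

For each cube $x \in P_n$ $(n \geq 0)$, use \ref{defweak}(b) to choose a grid $K_x$, a morphism $x_\flat\colon K_x \to Q$ and a dihomeomorphism $\phi_x\colon [0,1]^n \to |K_x|$ with
$$f|x_\sharp| = |x_\flat|\phi_x.$$
For a vertex $a$ of $K_x$, set
$$\rho_xa = \lfloor \phi_x^{-1}a\rfloor \in \{0,1\}^n,$$
where the integer part is taken in each coordinate. Since $\phi_x$ is an order isomorphism, $\rho_x$ is monotone and $\phi_x\rho_xa \leq a$. For $c \in \{0,1\}^n$, the point $\phi_xc$ is a vertex by \ref{functor}, and $\rho_x\phi_xc = c$.

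\begin{lem}\label{welldef}
Every cube of $Q$ has the form $x_\flat z$ with $x \in P$ and $z \in K_x$. For a vertex $w = x_\flat a$ and an edge $y = x_\flat z$, the expressions
$$r(w) = x_\sharp\rho_xa, \qquad \eps_w = x_\flat\langle\phi_x\rho_xa,\,a\rangle, \qquad r(y) = x_\sharp\langle\rho_xd^0_1z,\,\rho_xd^1_1z\rangle$$
do not depend on how $w$ and $y$ are written in this form.
\end{lem}

\begin{proof}
Let $y$ be any cube of $Q$, and let $t = (\frac12,\dots,\frac12)$. Write $f^{-1}[y,t] = [x,u]$ with $u$ interior. Then $|x_\flat|\phi_xu = [y,t]$, so by \eqref{cell}, $\phi_xu = [z,t]$ with $x_\flat z = y$. This proves the first statement.

We compare any other expression $y = x'_\flat z'$ with this one. The map $|x'_\sharp|$ sends $\phi_{x'}^{-1}[z',t]$ to $f^{-1}[y,t] = [x,u]$. By \eqref{cell} again, $\phi_{x'}^{-1}[z',t] = [e,u]$ for a cube $e$ of $\llbracket 0,1\rrbracket^{\otimes \deg x'}$ with $x'_\sharp e = x$, and thus $x'_\sharp e_\sharp = x_\sharp$. The map $g = \phi_{x'}|e_\sharp|\phi_x^{-1}$ sends $[z,t]$ to $[z',t]$, and
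$$|x'_\flat|g = f|x'_\sharp e_\sharp|\phi_x^{-1} = f|x_\sharp|\phi_x^{-1} = |x_\flat|.$$
By \ref{lift}, $g = |h|$ for a morphism $h\colon K_x \to K_{x'}$ with $x'_\flat h = x_\flat$ and $hz = z'$.

The map $|e_\sharp|$ only inserts constant coordinates $0$ and $1$, so it commutes with taking integer parts. On vertices we therefore have $\rho_{x'}h = e_\sharp\rho_x$ and $\phi_{x'}\rho_{x'}h = h\phi_x\rho_x$. By \eqref{rules}, for all vertices $a \leq b$ of $K_x$,
$$x'_\sharp\langle\rho_{x'}ha,\,\rho_{x'}hb\rangle = x_\sharp\langle\rho_xa,\,\rho_xb\rangle, \qquad x'_\flat\langle\phi_{x'}\rho_{x'}ha,\,ha\rangle = x_\flat\langle\phi_x\rho_xa,\,a\rangle.$$
Take $a = b = z$ if $y$ is a vertex, and $a = d^0_1z$, $b = d^1_1z$ if $y$ is an edge.
\end{proof}

\subsection{The retraction}

The class $r(y)$ leads from $r(d^0_1y)$ to $r(d^1_1y)$. Since $x_\flat\phi_x = f_0x_\sharp$ on vertices, the class $\eps_w$ leads from $f_0r(w)$ to $w$.

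\begin{prop}\label{retraction}
The assignment $r$ extends to a functor $r\colon \vec\pi_1(Q) \to \vec\pi_1(P)$, and
\begin{enumerate}[\upshape (i)]
\item $rf_*$ is the identity functor;
\item $\eps_w\cdot q = f_*r(q)\cdot\eps_{w'}$ for every morphism $q\colon w \to w'$ of $\vec\pi_1(Q)$;
\item $\eps_{f_0v}$ is an identity for every $v \in P_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend $r$ from edges to paths by composition. If $\sigma$ is a path in $K_x$ from $a$ to $b$, then $r(x_\flat\sigma) = x_\sharp\langle\rho_xa,\rho_xb\rangle$ by \eqref{rules}, and this depends only on the end points of $\sigma$. Every $2$-cube of $Q$ has the form $x_\flat z$, so $r$ agrees on its two boundary paths. Thus $r$ defines a functor on $\vec\pi_1(Q)$, and
\begin{equation}\label{rformula}
r(x_\flat\langle a,b\rangle) = x_\sharp\langle\rho_xa,\rho_xb\rangle.
\end{equation}

(i) By \eqref{fstar} and \eqref{rformula}, $rf_*(x_\sharp\langle c,c'\rangle) = r(x_\flat\langle\phi_xc,\phi_xc'\rangle) = x_\sharp\langle c,c'\rangle$. The classes $x_\sharp\langle c,c'\rangle$ include the identities and the classes of edges, so they generate $\vec\pi_1(P)$.

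(ii) If the equation holds for two composable morphisms, it holds for their composite. By \ref{welldef}, we may therefore suppose that $q = x_\flat\langle a,b\rangle$. Then $f_*r(q) = x_\flat\langle\phi_x\rho_xa,\phi_x\rho_xb\rangle$ by \eqref{rformula} and \eqref{fstar}, and both sides equal $x_\flat\langle\phi_x\rho_xa,b\rangle$ by \eqref{rules}.

(iii) Compute $\eps_{f_0v}$ with $x = v$, for which $K_x$ is a single vertex.
\end{proof}

\begin{cor}\label{ff}
The functor $f_*\colon \vec\pi_1(P) \to \vec\pi_1(Q)$ is fully faithful and injective on objects.
\end{cor}

\begin{proof}
By \ref{retraction}(i), $f_*$ is faithful and injective on objects. For a morphism $q\colon f_0v \to f_0v'$, the morphism $r(q)$ leads from $v$ to $v'$, and $q = f_*r(q)$ by (ii) and (iii).
\end{proof}

\subsection{Minimal and maximal vertices}

A vertex is minimal exactly when every morphism of the fundamental category that ends at it is an identity.

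\begin{cor}\label{minmax}
The map $f_0$ sends $m(P)$ onto $m(Q)$ and $M(P)$ onto $M(Q)$.
\end{cor}

\begin{proof}
Let $v \in m(P)$, and consider $q\colon w \to f_0v$. Since $r(q)$ ends at $v$, it is an identity. By \ref{retraction}(ii) and (iii), so is $\eps_w\cdot q$. Hence $q$ has length $0$, and $f_0v \in m(Q)$.

Conversely, let $w \in m(Q)$. Then $\eps_w$ is an identity, so $w = f_0v$ with $v = r(w)$. If a morphism $p$ ends at $v$, then $f_*(p)$ is an identity, and hence so is $p = rf_*(p)$. Thus $v \in m(P)$.

For maximal vertices, reverse the direction. Let $P^{\rm op}$ be $P$ with $d^0_i$ and $d^1_i$ exchanged, and identify $|P^{\rm op}|$ with $|P|$ by $[x,u] \mapsto [x,(1,\dots,1)-u]$. A grid is isomorphic to its opposite by the reflection in its centre, and composing a dihomeomorphism with these reflections on both sides gives a dihomeomorphism. So $f$ is also a weak morphism from $P^{\rm op}$ to $Q^{\rm op}$, with the same $f_0$. Since $M(P) = m(P^{\rm op})$ and $M(Q) = m(Q^{\rm op})$, the first part applies.
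\end{proof}

\subsection{The main theorem}

No regularity or finiteness is assumed in the following statement.

\begin{theor}\label{main}
For all $M$-HDAs $\A$ and $\B$, $\A \stackrel{\approx}{\to} \B$ implies $\A \stackrel{\sim_t}{\to} \B$.
\end{theor}

\begin{proof}
Let $f$ be a homeomorphism as in the definition of $\A \stackrel{\approx}{\to} \B$. By hypothesis and by \ref{minmax}, $f_0$ maps the initial, final, minimal and maximal vertices of $\A$ onto the respective sets of vertices of $\B$. Hence $f_*$ restricts to a functor $TC(\A) \to TC(\B)$ that is surjective on objects. By \ref{ff}, this functor is an isomorphism, so $f$ is a trace equivalence.
\end{proof}

\begin{rem}
By \eqref{rformula}, each $r(\eps_w)$ is an identity. Together with \ref{retraction}, this says that $r$ is right adjoint to $f_*$, with counit $\eps$ and identity unit. So $f_*$ embeds $\vec\pi_1(P)$ in $\vec\pi_1(Q)$ as a full coreflective subcategory, which by reversal is also reflective. Grandis \cite{Grandis} uses subcategories of these two kinds to build models of fundamental categories.
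\end{rem}

\begin{ex}
The map of paths $\gamma\circ c$ of \cite[4.4]{weakmor} cannot replace $r$ in the absence of weak regularity. Let $P$ be the square $\llbracket 0,1\rrbracket^{\otimes 2}$ with $(1,s)$ glued to $(s,1)$, so that its $2$-cube $x$ has $d^1_1x = d^1_2x$. Let $Q$ be $\llbracket 0,2\rrbracket^{\otimes 2}$ with $(2,s)$ glued to $(s,2)$, and let $f$ be induced by $u \mapsto 2u$. The paths
$$(0,0)\to(0,1)\to(0,2)\to(1,2) \quad\text{and}\quad (0,0)\to(0,1)\to(1,1)\to(1,2)$$
of the grid have dihomotopic images in $Q$. The map $\gamma\circ c$ sends these to the distinct edges $d^0_1x$ and $d^0_2x$, which are not dihomotopic. Rounding sends both to the class of $d^0_1x$.
\end{ex}

\end{document}
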